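\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\renewcommand{\qedsymbol}{\ensuremath{\blacksquare}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}


\begin{document}
\title{On Irreversibility in Random Organization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random organization is a model, due to Cort\'e, Chaikin, Gollub and Pine, for the loss of reversibility in a periodically sheared suspension. We prove that it has both a reversible and an irreversible phase in every dimension $d\ge 2$, and that at low density $\rho$ the transition takes place at strains of order $1/\rho$.

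In particular, however dilute the suspension is, a large enough strain keeps every particle moving forever, even though absorbing configurations of the same density exist. The dichotomy between the two phases builds on an idea of Amir and Gurel-Gurevich: the interaction only delays the particles along independent paths. The proofs need neither monotonicity nor an abelian property.
\end{abstract}

\maketitle

\section{Introduction}

Fix a dimension $d\ge2$, a \emph{density} $\rho>0$ and a \emph{strain} $\gamma\ge0$. The \emph{random organization} model \cite{CCGP} is a system of balls of diameter $1$ in $\R^d$, whose centers initially form a Poisson process of intensity $\rho$. In each cycle, space is sheared by the maps $x\mapsto x+sx_2e_1$, with $s$ going from $0$ to $\gamma$ and back. Two balls collide during the cycle exactly when the difference of their centers lies in the symmetric set
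$$K=\{v\in\R^d:\ |v+sv_2e_1|<1\text{ for some }s\in[0,\gamma]\}.$$
We identify a particle with its center. At time $t=0,1,2,\dots$, a particle at $x$ is \emph{active} if there is another particle in $x+K$, and \emph{isolated} otherwise. Between times $t$ and $t+1$ the isolated particles stay where they are, and each active particle receives one \emph{kick}: it is displaced by an independent copy of a random vector $\xi$. We assume that the law of $\xi$ is rotation invariant and that $0<|\xi|\le\eps$ a.s., for some constant $\eps$. A kick \emph{starts} at the old position of the particle and \emph{lands} at the new one.

A particle \emph{fixates} if it is active only finitely many times. By a \emph{typical} particle we mean one added to the initial configuration at the origin. Let $a_t$ be the probability that a typical particle is active at time $t$. Equivalently, the expected number of particles which start in a set $\Lambda$ and are active at time $t$ is $a_t\rho|\Lambda|$. Since the kicks are centered, the mean square displacement of a typical particle at time $t$ is $\E|\xi|^2\sum_{s<t}a_s$.

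Following Amir and Gurel-Gurevich \cite{AG}, we sample all the kicks in advance. Particle $i$ is given a \emph{putative path} $y^i_0,y^i_1,\dots$, an independent random walk with steps distributed as $\xi$, started at the initial position of the particle. It advances one step along this path whenever it is active. Let $\cF_t$ be generated by the positions of all the particles up to time $t$. Given $\cF_t$, the unused steps are independent copies of $\xi$. Since $K$ and $\xi$ are bounded, the history of a particle up to time $t$ depends only on the particles which start within some deterministic distance $R_t$ of it.

Let $U_0=[0,1)^d$. We use the mass transport principle (see \cite[Chapter 8]{LP}) in the following form, obtained by applying it to the integer translates of $U_0$.

\medskip
\noindent\textbf{Mass Transport Principle}: Suppose that a rule which commutes with translations selects some of the particles and assigns a point of $\R^d$ to each of them. Then the expected number of selected particles whose assigned point is in $U_0$ equals the expected number of selected particles which start in $U_0$.
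\medskip

Our first result says that there are only two possible behaviors.

\begin{theorem}\label{dichotomy}
For every $\rho$ and $\gamma$, one of the following two events has probability $1$.
\begin{enumerate}
\item[(i)] Every particle fixates, and only finitely many kicks land in each bounded set.
\item[(ii)] No particle fixates, and infinitely many kicks land in each nonempty open set.
\end{enumerate}
\end{theorem}

We call the model \emph{reversible} in the first case and \emph{irreversible} in the second. The next two theorems show that both cases occur. Theorem~\ref{high} is our main result.

\begin{theorem}\label{high}
For every $\eta>0$ there is a constant $C_\eta$, depending only on $\eta$, $d$ and the law of $\xi$, such that if $\rho(1+\gamma)\ge C_\eta$ then $a_t\ge1-\eta$ for all $t$.
\end{theorem}

\begin{theorem}\label{low}
If $\rho(1+\gamma)<2^{-3d-1}$ then $\sum_t a_t<\infty$.
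\end{theorem}

Together, these theorems determine the phase diagram up to a constant factor.

\begin{corollary}\label{transition}
If $\rho(1+\gamma)<2^{-3d-1}$, then the model is reversible and the mean square displacement is bounded. If $\rho(1+\gamma)\ge C_{1/2}$, then the model is irreversible and the mean square displacement grows linearly in time.
\end{corollary}
\begin{proof}
The statements on the displacement follow from the formula above. In the first case a typical particle receives a finite expected number of kicks, which rules out (ii). In the second case, by Fatou's lemma, it is active infinitely often with probability at least $1/2$, which rules out (i).
\end{proof}

A strain threshold for irreversibility was found experimentally by Pine, Gollub, Brady and Leshansky \cite{PGBL}. Random organization was introduced in \cite{CCGP} to explain it as an absorbing-state phase transition. The model has been studied extensively by simulation and by heuristic arguments, see for example \cite{HL,MR,SF}, but as far as we know the existence of this transition had not been proved. It is not caused by lack of room. Every subset of $\Z^d$ is an absorbing configuration, whatever the value of $\gamma$, and Theorem~\ref{high} says that the dynamics fails to find such configurations.

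The closest rigorous results concern lattice models. For activated random walks, fixation at low density was proved in \cite{RS,SiT,StT}, nonfixation at densities below $1$ in \cite{StT,BGH,FG,Hu,AFG}, and much more is now known on the line \cite{HJJ}. These works rely on the abelian property, which random organization lacks. Among models without this property, Kim, Lee and Seo \cite{KLS} recently proved fast absorption at low density for the facilitated exclusion process.

Theorem~\ref{dichotomy} is an adaptation of the theorem of \cite{AG}, whose key idea is that a particle which keeps moving must go wherever its putative path goes. In \cite{AG} this is combined with the fact that a vertex can hold only one fixated particle. No such bound is available at low density, and we replace it by a supermartingale estimate. A particle which keeps moving near a particle at rest will soon be led by its putative path to disturb it. So each particle has, in effect, few attempts at finding its final position, and these are too few to produce the precise alignment that a large strain requires. The proof sums over all choices of the particles that have come to rest. A sum over final configurations is also used, by different means, in \cite{FG,AFG}. The proof of Theorem~\ref{low} is a particle version of the $H^{-1}$ estimate for equations of the form $\partial_tu=\Delta(au)$, compare \cite{PS}.

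We do not know whether irreversibility is monotone in $\rho$ or in $\gamma$, so we do not show that the two phases are separated by a single critical strain. Several variants of the model appear in simulations. Our proofs apply without change to any symmetric Borel collision set which contains $K$ and is contained in $[-1-\gamma,1+\gamma]\times[-1,1]^{d-1}$, and so to shear with $s\in[-\gamma,\gamma]$. We do not treat the variant in which a particle receives a separate kick for each of its collisions.

Throughout, $c$ and $C$ are positive constants which may change from line to line. In Section~\ref{sec:high} they depend only on $d$ and the law of $\xi$.

\section{Proof of Theorem~\ref{dichotomy}}

Let $V$ be the set of points $z$ such that infinitely many kicks land in every neighborhood of $z$. This set is closed. By compactness, it meets the closure of any bounded set in which infinitely many kicks land. Note that only finitely many kicks start or land in a bounded set before any given time.

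\begin{claim}\label{spread}
Almost surely, $V=\emptyset$ or $V=\R^d$.
\end{claim}
\begin{proof}
Let $U$ be an open ball of diameter less than $1$ which meets $V$. Then $U$ contains an active particle at infinitely many times. Otherwise, every particle that lands in $U$ late enough stays there forever. There are at least two such particles, and they make each other active, a contradiction.

Consider pairs of balls $U,U'$ with rational centers and radii for which $\inf_{x\in U}\P(x+\xi\in U')>0$. By the conditional Borel--Cantelli lemma, a.s.\ the following holds for all such pairs: if $U$ contains an active particle at infinitely many times, then infinitely many kicks land in $U'$.

Let $z\in V$, let $v$ be in the support of $\xi$ and let $0<r<1$. Take $U\ni z$ of diameter less than $r$, and $U'$ with $B(z+v,2r)\subset U'\subset B(z+v,3r)$. We find that $V$ has a point within distance $3r$ of $z+v$. Since $r$ is arbitrary, $z+v\in V$. The support of $\xi$ contains a sphere around the origin, and every vector is a finite sum of points of this sphere. Hence $V=\R^d$.
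\end{proof}

The next claim is the argument of \cite{AG}. Since our initial configuration is Poisson, a second moment bound can replace the local approximation used there.

\begin{claim}\label{transport}
If a typical particle fails to fixate with probability $a>0$, then $\P(V\ne\emptyset)>0$.
\end{claim}
\begin{proof}
For $n\ge1$, let $Y_n$ be the number of particles $i$ with $y^i_n\in U_0$, and let $Y'_n$ be the number of these which do not fixate. The putative paths are independent, so $Y_n$ is Poisson with mean $\rho$. The mass transport principle gives $\E Y'_n=a\rho$. Therefore
$$\P(Y'_n>0)\ge\frac{(\E Y'_n)^2}{\E (Y_n^2)}=\frac{a^2\rho}{1+\rho}\ .$$
So with positive probability $Y'_n>0$ for infinitely many $n$. A particle which does not fixate traverses its entire putative path. Thus, for each such $n$, the $n$-th kick of some particle lands in $U_0$.
\end{proof}

By Claim~\ref{spread} and ergodicity, either $V=\emptyset$ a.s.\ or $V=\R^d$ a.s. In the first case Claim~\ref{transport} shows that all particles fixate, so (i) holds. In the second case, a particle which stayed at one point forever would see other particles land at distance less than $1$ from it at arbitrarily late times, and would then be active. So (ii) holds. \qed

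\section{Proof of Theorem~\ref{high}}\label{sec:high}

The particles which start in a cube $\Lambda$ and are isolated at time $t$ lie within distance $\eps t$ of $\Lambda$, and at distance at least $1$ from each other. Letting $\Lambda$ grow, we get $\rho(1-a_t)\le C$. This proves the theorem for $\gamma<1$, so from now on $\gamma\ge1$.

Call a finite set $D\subset\R^d$ \emph{admissible} if no two distinct points of $D$ differ by an element of $K$. We first show that a dense admissible set forces most of its points into small targets. Tile $\R^d$ by a grid of translates of $[0,\gamma)\times[0,1/d)^{d-1}$, called \emph{cells}, and let
$$H(x)=x_2+x_1/\gamma\ .$$

\begin{claim}\label{chain}
If $x$ and $y$ are in the same cell, $y-x\notin K$ and $x_1\le y_1$, then $x_1<y_1$ and $H(x)<H(y)$.
\end{claim}
\begin{proof}
Let $v=y-x$. Since $|(v_2,\dots,v_d)|<1$ and $v\notin K$, the function $s\mapsto v_1+sv_2$ does not vanish on $[0,\gamma]$. It is nonnegative at $0$, so it is positive at both $0$ and $\gamma$.
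\end{proof}

Fix $0<\delta<1$. For admissible $D$, let $A(D)$ be the set of points $y\notin D+K$ whose cell contains a point $z\in D$ with $|H(y)-H(z)|\le\delta$. We say that these points are \emph{aligned} with $D$. Let $\xi_1$ be the first coordinate of $\xi$, and put
$$q(\delta)=\sup_{h\in\R}\P(|\xi_1-h|\le\delta)\ .$$
Our assumptions imply that $\xi_1$ has a density, so $q(\delta)\to0$ as $\delta\to0$.

\begin{claim}\label{target}
There is a constant $C_*$ such that $\P(x+\xi\in A(D))\le C_*q(\delta)$ for every $x\in\R^d$ and every admissible $D$.
\end{claim}
\begin{proof}
At most $C$ cells are within distance $\eps$ of $x$, so it suffices to consider one of them. Let $D'$ be the part of $D$ in this cell, and let $y\in A(D)$ be a point of the cell with $|y-x|\le\eps$. By Claim~\ref{chain}, the first coordinate and $H$ induce the same order on $D'\cup\{y\}$. Hence the point $z$ in the definition of $A(D)$ may be taken to be adjacent to $y$ in this order.

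Such a point $z$ either satisfies $|z_1-x_1|\le\eps$, or is the last point of $D'$ with $z_1<x_1-\eps$, or is the first with $z_1>x_1+\eps$. The points of $D'$ are at distance at least $1$ from each other, so this gives a list of at most $C$ points $z$, and the list does not depend on $y$. By rotation invariance $H(\xi)$ has the law of $\sqrt{1+\gamma^{-2}}\,\xi_1$. So for each $z$ in the list, $\P(|H(x+\xi)-H(z)|\le\delta)\le q(\delta)$.
\end{proof}

Let $M=1/(C_*q(\delta))$, and assume that $\delta$ is small enough for $M>1$.

Next we measure how soon a putative path would disturb particles resting at the points of $D$. Let $S_k$ be a sum of $k$ independent copies of $\xi$. For $x\in\R^d$ and finite $D$, let
$$\tau=\inf\{k\ge1:\ x+S_k\in D+K\}\ ,$$
which may be infinite, and define
$$f(x,D)=2-\E(\tau^{-1})\ ,\qquad g(x,D)=\E(\tau^{-2})\ .$$
Then $1\le f\le2$, and adding points to $D$ can only decrease $f$. By the Markov property,
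\begin{equation}\label{super}
\begin{split}
\E\big(f(x+\xi,D)\one_{\{x+\xi\notin D+K\}}\big)&=\E\Big(\Big(2-\frac1{\tau-1}\Big)\one_{\{\tau\ge2\}}\Big)\\
&\le f(x,D)-g(x,D)\ .
\end{split}
\end{equation}
Indeed, $2-\tau^{-1}-\tau^{-2}$ vanishes when $\tau=1$, and is at least $2-(\tau-1)^{-1}$ when $\tau\ge2$.

For each integer $r\ge0$, tile $\R^d$ by a grid of translates of $[0,\gamma/2)\times[0,2^r)^{d-1}$, called \emph{$r$-boxes}.

\begin{claim}\label{hazard}
If $|x-y|\le\eps$ and the $r$-box of $y$ contains a point of $D$, then $g(x,D)\ge c\,2^{-(d+4)r}$.
\end{claim}
\begin{proof}
The set $K$ contains the box
\begin{equation}\label{tube}
B=[-\gamma/2,0]\times[1/2,3/4]\times[0,1/(4d)]^{d-2}\ ,
\end{equation}
as we see by taking $s=-v_1/v_2$, and therefore it also contains $-B$. The first coordinates of the points of $B\cup(-B)$ cover $[-\gamma/2,\gamma/2]$. Hence, if $z\in D$ is in the $r$-box of $y$, then $z+K$ contains a translate $I$ of $[0,1/(4d)]^d$ within distance $C2^r$ of $x$.

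For every $\theta\ne0$ the variable $\theta\cdot\xi$ has a density, so $\xi$ is nonlattice. Stone's local limit theorem \cite{Stone} therefore applies. It says that for a fixed cube $I_0$,
$$k^{d/2}\,\P(S_k\in v+I_0)-|I_0|\,\varphi(v/\sqrt k)\to0\qquad\text{as }k\to\infty\ ,$$
uniformly in $v\in\R^d$, where $\varphi$ is the centered Gaussian density with the covariance of $\xi$. Take $k=k_04^r$, with $k_0$ a large integer constant. Then $\P(\tau\le k)\ge\P(x+S_k\in I)\ge ck^{-d/2}$, and $g(x,D)\ge k^{-2}\,\P(\tau\le k)$.
\end{proof}

We now turn to the dynamics. Fix a time $T\ge1$ and a cube $\Lambda$ of side at least $\gamma+\eps T+2^T$. The particles which start in $\Lambda$ are \emph{tracked}, and we label them $1,\dots,n$. A \emph{slot} is a pair $(t,i)$ with $0\le t<T$ and $1\le i\le n$. It contains a kick if particle $i$ is active at time $t$. Order the $nT$ slots lexicographically. We perform the kicks of the tracked particles one at a time in this order, and those of the other particles together with the last slot of each cycle. The set of active particles is still decided at the beginning of the cycle, so the process is unchanged.

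A set $J$ of tracked particles is \emph{viable} after $s$ slots if every $j\in J$ satisfies two conditions:
\begin{itemize}
\item $j$ has been kicked in one of the first $s$ slots;
\item among these slots, no kick after the latest kick of $j$ has landed in $z+K$, where $z$ is the present position of $j$.
\end{itemize}
The present positions of the particles of a viable set $J$ form an admissible set $D_J$. Put
$$w(x,y,D)=\tfrac12\big(g(x,D)+1/T\big)\big(1+M\one_{A(D)}(y)\big)\ .$$
List the particles of $J$ in the order of their latest kicks, and suppose that the $l$-th of these kicks started at $u^l$ and landed at $z^l$. The \emph{weight} of $J$ is
$$W_s(J)=\prod_{l=1}^{|J|}w\big(u^l,z^l,\{z^1,\dots,z^{l-1}\}\big)\ .$$

A tracked particle is \emph{settled} if it is isolated at time $T$ and was active at some earlier time. Such a particle is isolated at all times from its last landing until $T$. Hence the set $J^*$ of settled particles is viable after $nT$ slots. Let $m=|J^*|$ and $W=W_{nT}(J^*)$.

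\begin{claim}\label{upper}
$\E(W\mid\cF_0)\le3^n$.
\end{claim}
\begin{proof}
Let $\cG_s$ be generated by $\cF_0$ and all the kicks performed by the end of the $s$-th slot. After $s$ slots, let $x^i$ be the present position of particle $i$, and let $b_i$ be the number of its slots that remain. Define
$$Z_s=\sum_{J\text{ viable}}W_s(J)\prod_{i\notin J}\Big(f(x^i,D_J)+\frac{b_i}T\Big)\ ,$$
where the product is over tracked particles. Initially only the empty set is viable, so $Z_0=3^n$. Since $f\ge1$, we have $Z_{nT}\ge W$. It remains to show that $\E(Z_{s+1}\mid\cG_s)\le Z_s$.

Suppose that slot $s+1$ belongs to particle $i$. Whether it contains a kick is determined by $\cG_s$. If it does not, then only $b_i$ changes, and $Z_{s+1}\le Z_s$. If it does, then $i$ moves from $x=x^i$ to $y=x+\xi$, with $\xi$ independent of $\cG_s$.

The sets which are viable after this kick are exactly the sets $J$ and $J\cup\{i\}$, where $J$ was viable before it, $i\notin J$ and $y\notin D_J+K$. Their new weights are $W_s(J)$ and $W_s(J)w(x,y,D_J)$. Adding $y$ to $D_J$ does not increase the factor of any other particle. So the total contribution of these two sets to $Z_{s+1}$ is at most the term of $J$ in $Z_s$, with the factor $f(x,D_J)+b_i/T$ replaced by
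$$\Big(f(y,D_J)+\frac{b_i-1}T+w(x,y,D_J)\Big)\one_{\{y\notin D_J+K\}}\ .$$
By Claim~\ref{target} and the choice of $M$, the conditional expectation of $w(x,y,D_J)$ is at most $g(x,D_J)+1/T$. Together with \eqref{super}, this shows that the conditional expectation of the last display is at most $f(x,D_J)+b_i/T$. Summing over $J$ completes the proof.
\end{proof}

\begin{claim}\label{lower}
$\displaystyle \log W\ge\Big(m-\frac{C|\Lambda|}{\delta\gamma}\Big)\log M-Cn-\frac{C|\Lambda|}\gamma$.
\end{claim}
\begin{proof}
Let $u^l$ and $z^l$, for $1\le l\le m$, be as in the definition of $W_{nT}(J^*)$, and let $D_l=\{z^1,\dots,z^{l-1}\}$. All the points $z^l$ are within distance $\eps T$ of $\Lambda$. By the choice of $\Lambda$, they occupy at most $C|\Lambda|/\gamma$ cells, and at most $C2^{-(d-1)r}|\Lambda|/\gamma$ of the $r$-boxes for each $r<T$.

On a cell, $H$ varies by at most $2$. So we can cut each cell into at most $3/\delta$ pieces, on each of which $H$ varies by at most $\delta$. The point $z^l$ is aligned with $D_l$ unless it is the first point of the sequence in its piece. Therefore
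\begin{equation}\label{gain}
\sum_{l=1}^m\log\big(1+M\one_{A(D_l)}(z^l)\big)\ge\Big(m-\frac{C|\Lambda|}{\delta\gamma}\Big)\log M\ .
\end{equation}

Let $r_l$ be the least $r<T$ such that the $r$-box of $z^l$ contains a point of $D_l$, and let $r_l=T$ if there is no such $r$. Then
$$\log\big(g(u^l,D_l)+1/T\big)\ge-C(1+r_l)\ .$$
This follows from Claim~\ref{hazard} if $r_l<T$, and from $\log T\le T$ if $r_l=T$. For every $r<r_l$, the point $z^l$ is the first of the sequence in its $r$-box. Since $d\ge2$, we get
$$\sum_{l=1}^mr_l=\sum_{r<T}\#\{l:\ r_l>r\}\le\sum_{r<T}\frac{C2^{-(d-1)r}|\Lambda|}\gamma\le\frac{C|\Lambda|}\gamma\ .$$
The claim follows from the last two displays, \eqref{gain} and $m\le n$.
\end{proof}

By Claim~\ref{upper} and Jensen's inequality, $\E\log W\le\rho|\Lambda|\log3$. Comparing with Claim~\ref{lower}, we obtain
$$\frac{\E m}{\rho|\Lambda|}\le\frac C{\delta\rho\gamma}+\frac C{\log M}\Big(1+\frac1{\rho\gamma}\Big)\ .$$
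A tracked particle which is isolated at time $T$ is either settled or was isolated at time $0$. By \eqref{tube} we have $|K|\ge c\gamma$, so $1-a_0=e^{-\rho|K|}\le e^{-c\rho\gamma}$. Hence, for every $T\ge0$,
$$1-a_T\le e^{-c\rho\gamma}+\frac C{\delta\rho\gamma}+\frac C{\log M}\Big(1+\frac1{\rho\gamma}\Big)\ .$$
The constants do not depend on $T$, $\rho$, $\gamma$ or $\delta$, and $M\to\infty$ as $\delta\to0$. Choose $\delta$ so that $C/\log M\le\eta/2$. Then the right hand side is at most $\eta$ once $\rho\gamma$ is large enough. Since $\rho\gamma\ge\rho(1+\gamma)/2$, the theorem follows. \qed

\section{Proof of Theorem~\ref{low}}

In this section constants may also depend on $\rho$ and $\gamma$. We smear each particle over a box, subtract a fixed background of low density, and show that collisions use up the electrostatic energy of the difference.

Let $p(\theta)=\E\cos(\theta\cdot\xi)$ be the characteristic function of $\xi$. Near the origin $1-p(\theta)$ is of order $|\theta|^2$. Since $\theta\cdot\xi$ has the law of $|\theta|\xi_1$, and $\xi_1$ has a density, $p$ is less than $1$ away from the origin and tends to $0$ at infinity. Thus
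\begin{equation}\label{char}
\frac1{1-p(\theta)}\le C\big(1+|\theta|^{-2}\big)\ .
\end{equation}
Let $\cH$ be the space of real, compactly supported $h\in L^2(\R^d)$ with $\int h=0$. On $\cH$ we use the inner product $\langle\cdot,\cdot\rangle_*$ with norm
$$\|h\|_*^2=(2\pi)^{-d}\int\frac{|\hat h(\theta)|^2}{1-p(\theta)}\,d\theta\ ,\qquad\text{where }\hat h(\theta)=\int e^{-i\theta\cdot x}h(x)\,dx\ .$$
This norm is finite by \eqref{char}, since $\hat h(\theta)=O(|\theta|)$ near the origin.

Let $\phi_x$ be the uniform probability density on $x+[-1-\gamma,1+\gamma]\times[-1,1]^{d-1}$. Every $v\in K$ has $|v_1|\le1+\gamma$, and its other coordinates are at most $1$ in absolute value. Hence
\begin{equation}\label{overlap}
\int\phi_x\phi_y\ge\kappa:=\frac{4^{-d}}{1+\gamma}\qquad\text{whenever }x-y\in K\ .
\end{equation}
By the assumption of the theorem we can fix $\rho'>\rho$ with $2^{d+1}\rho'<\kappa$.

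Let $\Lambda$ be a cube of side at least $1$. Consider the finite system in $\R^d$ obtained by deleting, at time $0$, all the particles outside $\Lambda$. Let $\mu_t$ be the sum of $\phi_x$ over the positions $x$ of its particles at time $t$, and let $N_t$ be the number of its active particles at that time.

\begin{claim}\label{background}
There is a function $\nu$, determined by $\mu_0$, such that $0\le\nu\le2^d\rho'$ almost everywhere, $\mu_0-\nu\in\cH$ and $\E\|\mu_0-\nu\|_*^2\le C|\Lambda|$, with $C$ independent of $\Lambda$.
\end{claim}
\begin{proof}
We use the Calder\'on--Zygmund decomposition. Call a dyadic cube \emph{heavy} if the average of $\mu_0$ over it exceeds $\rho'$. Since $\mu_0$ is integrable and compactly supported, the union of the heavy cubes is bounded, and it is the disjoint union of the maximal ones. On a maximal heavy cube the average is at most $2^d\rho'$, because its parent is not heavy. Outside these cubes $\mu_0\le\rho'$ almost everywhere, by Lebesgue's differentiation theorem. Let $\nu$ be the average of $\mu_0$ on each maximal heavy cube, and let $\nu=\mu_0$ elsewhere. Then $h=\mu_0-\nu$ belongs to $\cH$.

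Let $\ell(x)$ be the side of the maximal heavy cube containing $x$, or $0$ if there is none. The function $h$ has mean zero on each of these cubes and vanishes outside them. The Poincar\'e inequality on each cube, followed by Cauchy--Schwarz, gives
$$\Big|\int hv\Big|\le\|\ell h\|_2\,\|\nabla v\|_2$$
for every Schwartz function $v$. By Plancherel's theorem and duality, this means that $(2\pi)^{-d}\int|\hat h|^2|\theta|^{-2}\le\|\ell h\|_2^2$. On each maximal heavy cube the $L^2$ norm of $h$ is at most that of $\mu_0$. So \eqref{char} yields
\begin{equation}\label{initial}
\|h\|_*^2\le C\int\big(1+\ell(x)^2\big)\mu_0(x)^2\,dx\ .
\end{equation}

Let $R=\gamma+d$. The integral of $\mu_0$ over a cube $Q$ is at most the number of points of the original Poisson process within distance $R$ of $Q$. The mean of this number is $(1+o(1))\rho|Q|$ as $|Q|\to\infty$. Since $\rho'>\rho$, the cube $Q$ is heavy with probability at most $Ce^{-c|Q|}$. Therefore $\E\,\ell(x)^4\le C$ for every $x$. Similarly, $\mu_0(x)$ is at most a constant times the number of Poisson points within distance $R$ of $x$, so $\E\,\mu_0(x)^4\le C$. Finally, $\mu_0$ vanishes at distance more than $R$ from $\Lambda$. Taking expectations in \eqref{initial} and applying Cauchy--Schwarz proves the claim.
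\end{proof}

We keep the same $\nu$ at all times, and define the \emph{energy} $\cE_t=\|\mu_t-\nu\|_*^2$.

\begin{claim}\label{drift}
$\E\,\cE_{t+1}\le\E\,\cE_t-(\kappa-2^{d+1}\rho')\,\E N_t$.
\end{claim}
\begin{proof}
Condition on the history of the finite system up to time $t$, and perform the $N_t$ kicks one at a time. Consider a kick which starts at $x$, and let $\mu$ be the sum of $\phi_y$ over the positions $y$ of all the particles just before it. The kick adds $\psi=\phi_{x+\xi}-\phi_x\in\cH$ to $\mu$. Averaging over this kick alone, we have
$$\E\,\hat\psi=-(1-p)\hat\phi_x\ ,\qquad\E\,|\hat\psi|^2=2(1-p)|\hat\phi_x|^2\ .$$
By Plancherel's theorem, the expected change of the energy is
\begin{align*}
2\,\E\langle\mu-\nu,\psi\rangle_*+\E\|\psi\|_*^2&=-2\int(\mu-\nu)\phi_x+2\int\phi_x^2\\
&\le2^{d+1}\rho'-2\sum_y\int\phi_x\phi_y\ ,
\end{align*}
where the sum is over the present positions of the other particles.

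All the terms of this sum are nonnegative. Consider a pair of particles which collide at time $t$. Both are active, and just before the first of them is kicked neither has moved. By \eqref{overlap}, the pair contributes at least $\kappa$ to the sum for that kick. There are at least $N_t/2$ colliding pairs. So the expected total change of the energy is at most $2^{d+1}\rho'N_t-\kappa N_t$.
\end{proof}

The energy is nonnegative, so Claims~\ref{background} and \ref{drift} give $\sum_t\E N_t\le C|\Lambda|$. Fix $T$, and let $\Lambda_T$ be the set of points at distance more than $R_T$ from the complement of $\Lambda$. A particle which starts in $\Lambda_T$ has the same history up to time $T$ in the finite system as in the infinite one. Hence
$$\rho|\Lambda_T|\sum_{t\le T}a_t\le C|\Lambda|\ .$$
Letting first $\Lambda$ grow and then $T\to\infty$, we conclude that $\sum_ta_t\le C/\rho$. \qed

\end{document}
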